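\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vecf}{\overrightarrow{F}}
\newcommand{\vecg}{\overrightarrow{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}

\title{\Large\bf A Short Proof of the Existence of Random Attractors for the
Stochastic Benjamin-Bona-Mahony Equation on Unbounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of B.~Wang's theorem that the Benjamin-Bona-Mahony
equation with additive white noise on an unbounded channel has a unique random
attractor in $H^1_0$. An absorbing ball is obtained by applying the energy
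inequality on time intervals where the noise varies little. Asymptotic
compactness follows from the energy identity for the difference of two
solutions, whose nonlinear term vanishes in an iterated weak limit. The proof
needs no tail estimates, spectral projections, weak continuity of the flow,
Ornstein-Uhlenbeck process or ergodic theorem.
\end{abstract}

{\bf Key words.} Benjamin-Bona-Mahony equation, additive noise, random
attractor, asymptotic compactness, unbounded domain.

{\bf MSC 2020.} Primary 60H15. Secondary 35B40, 35B41.

\section{Introduction}

We study the long-time dynamics of the stochastic Benjamin-Bona-Mahony (BBM)
equation
\begin{equation}\label{intro1}
du-d(\Delta u)-\nu\Delta u\,dt+\nabla\cdot\vecf(u)\,dt=g\,dt+h\,dw,
\quad x\in Q,\quad t>0,
\end{equation}
in the channel $Q=D\times\R$, whose cross-section $D\subset\R^2$ is bounded and
open. Here $\nu>0$, the functions $g$ and $h$ depend only on $x$, the flux
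$\vecf$ grows at most quadratically, and $w$ is a scalar two-sided Wiener
process. The underlying model for long waves was introduced in \cite{bbm}.

The asymptotic behavior of such an equation is described by a random attractor
in the sense of \cite{cra,fla}. Wang \cite[Theorem 5.3]{wan} proved that
\eqref{intro1} has a unique random attractor in $H^1_0(Q)$, and that it attracts
a collection of sets which contains all tempered ones. Our purpose is to give a
simpler proof of this result, with the same hypotheses and the same collection
of attracted sets (Theorem \ref{thm}).

The main difficulty is compactness: the equation does not smooth its initial
data, and the embedding $H^1_0(Q)\subset L^2(Q)$ is not compact. In \cite{wan}
it is overcome by estimating the time derivative of a solution, then its tail
outside a bounded part of the channel, and then its high eigenmodes inside that
part. The same scheme is used for colored noise in \cite{che}. The usual
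alternative is the energy equation method of Ball \cite{bal} (see also
\cite{moi}). It has been applied to stochastic fluid equations on unbounded
domains in \cite{brz,kin}, and to a deterministic BBM equation on a bounded
domain in \cite{zha}. In that method one proves that the solution operator is
weakly continuous, extracts weak limits at a sequence of past times, and compares
the energy equations of the given solutions with those of the limiting solutions.

We compare the given solutions with one another instead. The force and the noise
drop out of the equation for $u_n-u_m$. Since
$\int_Q\vecf(u)\cdot\nabla u\,dx=0$ for every $u\in H^1_0(Q)$, the nonlinear term
in the energy identity for $u_n-u_m$ is
$$
-\int_Q\vecf(u_n)\cdot\nabla u_m\,dx-\int_Q\vecf(u_m)\cdot\nabla u_n\,dx .
$$
If we let first $m$ and then $n$ tend to infinity, only one factor of each
product moves at a time. Weak convergence is therefore enough, and the limit is
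zero by the same cancellation. We never need to know that the weak limit solves
the equation, or that the solutions are small at spatial infinity. Iterated
limits of differences were used to prove asymptotic compactness for damped plate
and wave equations by Khanmamedov \cite{kha} and by Chueshov and Lasiecka
\cite{chu}; see \cite{sun} for the non-autonomous case. What we add is the
observation that, for \eqref{intro1}, the cancellation makes this device work on
the whole channel at once. The resulting Lemma \ref{lem42} is used in the same
way as the $\alpha$-contraction property in \cite{hal}.

We also shorten the construction of the absorbing set. In \cite{wan}, as in
\cite{cra}, one subtracts a strongly damped Ornstein-Uhlenbeck process and
controls the resulting random growth rate by the ergodic theorem. Here we cut
time into intervals on which the Wiener path oscillates by at most a fixed small
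amount. On each of them the energy inequality has constant coefficients, and it
remains to count the intervals. Partitions of this kind are familiar from
equations with rough or fractional noise; see \cite{cas} and, for attractors,
\cite{gao,nea}.

Section 2 recalls the abstract existence criterion for random attractors, which
is the one used in \cite{wan}. Section 3 constructs the random dynamical system.
The two main estimates are proved in Section 4, and the theorem is deduced from
them in Section 5. No result proved in \cite{wan} is used.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of
$L^2(Q)$. The space $V=H^1_0(Q)$ carries the inner product
$(u,v)_V=(u,v)+(\nabla u,\nabla v)$. The letters $c,c_0,c_1,c_2$ denote positive
constants depending only on $Q,\nu,\vecf,g,h$; the value of $c$ may vary. We use
the Sobolev and Poincar\'e inequalities
\begin{equation}\label{sob}
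\|u\|_{L^4(Q)}\le c\|u\|_V,\qquad \|\nabla u\|^2\ge\lambda\|u\|^2,\qquad u\in V,
\end{equation}
where $\lambda>0$ is fixed. Neither requires any regularity of $\partial Q$.

\section{Preliminaries}

We fix the terminology for random attractors; see \cite{arn,bat,fla} for
background. Let $X$ be a separable Hilbert space, and let $(\theta_t)_{t\in\R}$
be a measurable, measure-preserving flow on a probability space
$(\Omega,\mathcal F,P)$. The phrase ``for a.e.\ $\omega$'' will mean ``for all
$\omega$ outside a $\theta$-invariant null set''.

\begin{defn}
A continuous random dynamical system on $X$ is a measurable map
$\Phi:\R^+\times\Omega\times X\to X$, continuous in its last variable, such that
$\Phi(0,\omega,\cdot)$ is the identity and
\begin{equation}\label{cocycle}
\Phi(t+s,\omega,\cdot)=\Phi(t,\theta_s\omega,\cdot)\circ\Phi(s,\omega,\cdot),
\qquad s,t\ge0 .
\end{equation}
\end{defn}

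Let $\cD$ be a collection of families $B=\{B(\omega)\}_{\omega\in\Omega}$ of
subsets of $X$. It is inclusion-closed if, together with $B$, it contains every
family $B'$ with $B'(\omega)\subseteq B(\omega)$ for all $\omega$. A family $B$
is measurable if $\omega\mapsto\dist(x,B(\omega))$ is measurable for each
$x\in X$.

\begin{defn}
A family $K\in\cD$ is absorbing if, for each $B\in\cD$ and a.e.\ $\omega$, we
have $\Phi(t,\theta_{-t}\omega,B(\theta_{-t}\omega))\subseteq K(\omega)$ for all
large $t$. The system $\Phi$ is $\cD$-pullback asymptotically compact if, for
each $B\in\cD$ and a.e.\ $\omega$, every sequence
$\Phi(t_n,\theta_{-t_n}\omega,x_n)$ with $t_n\to\infty$ and
$x_n\in B(\theta_{-t_n}\omega)$ has a convergent subsequence.
\end{defn}

\begin{defn}
A $\cD$-random attractor is a measurable family $\cA\in\cD$ such that, for each
$B\in\cD$ and a.e.\ $\omega$, the set $\cA(\omega)$ is compact,
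$\Phi(t,\omega,\cA(\omega))=\cA(\theta_t\omega)$ for all $t\ge0$, and
$$
\lim_{t\to\infty}\ \sup_{x\in B(\theta_{-t}\omega)}
\dist\big(\Phi(t,\theta_{-t}\omega,x),\cA(\omega)\big)=0 .
$$
\end{defn}

We use the following standard criterion \cite{bat,fla}, in which uniqueness is
understood up to null sets.

\begin{prop}\label{att}
Let $\Phi$ be a continuous random dynamical system and let $\cD$ be
inclusion-closed. If $\Phi$ is $\cD$-pullback asymptotically compact and has a
measurable absorbing family $K\in\cD$ of closed sets, then $\Phi$ has a unique
$\cD$-random attractor.
\end{prop}

\section{The stochastic Benjamin-Bona-Mahony equation}

This section associates a random dynamical system on $V$ with \eqref{intro1}
under the conditions
\begin{equation}\label{bc}
u|_{\partial Q}=0,\qquad u(\cdot,0)=u_0\in V .
\end{equation}
Our standing hypotheses are those of \cite{wan}: $g\in L^2(Q)$,
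$h\in H^1_0(Q)$, and $\vecf=(F_1,F_2,F_3)$ is smooth, with
\begin{equation}\label{fcond}
F_k(0)=0,\qquad |F_k'(s)|\le\gamma_1+\gamma_2|s|,\qquad s\in\R,\quad k=1,2,3,
\end{equation}
for some $\gamma_1,\gamma_2>0$. Set $\delta=\min\{\nu,\frac14\nu\lambda\}$. By
the Poincar\'e inequality,
\begin{equation}\label{coer}
2\nu\|\nabla u\|^2\ge\nu\|\nabla u\|^2+\nu\lambda\|u\|^2\ge\delta\|u\|_V^2,
\qquad u\in V .
\end{equation}

We need two properties of the flux. First, \eqref{fcond} gives
$|\vecf(a)-\vecf(b)|\le c(1+|a|+|b|)|a-b|$, so H\"older's inequality and
\eqref{sob} yield
\begin{equation}\label{lip}
\|\vecf(u)-\vecf(v)\|\le c\,(1+\|u\|_V+\|v\|_V)\,\|u-v\|_V,\qquad u,v\in V .
\end{equation}
Second,
\begin{equation}\label{cancel}
(\vecf(u),\nabla u)=0,\qquad u\in V .
\end{equation}
Indeed, let $\vecg(s)=\int_0^s\vecf(\tau)\,d\tau$. If $u\in C_c^\infty(Q)$, then
$\vecf(u)\cdot\nabla u$ is the divergence of the compactly supported field
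$\vecg(u)$, so its integral is zero. The general case follows by density and
\eqref{lip}.

As in \cite{bbm}, we invert $I-\Delta$. By the Riesz representation theorem,
define $f:V\to V$ and $\eta\in V$ by
\begin{equation}\label{fdef}
(f(u),\xi)_V=-\nu(\nabla u,\nabla\xi)+(\vecf(u),\nabla\xi)+(g,\xi),
\qquad (\eta,\xi)_V=(h,\xi),\qquad \xi\in V .
\end{equation}
The weak form of \eqref{intro1} with the Dirichlet condition is then
$du=f(u)\,dt+\eta\,dw$. Accordingly, given $\omega\in C(\R,\R)$, we call $u$ a
solution driven by $\omega$ on an interval $I$ if $u-\omega\eta\in C^1(I,V)$ and
\begin{equation}\label{ode}
\frac{d}{dt}\big(u(t)-\omega(t)\eta\big)=f(u(t)),\qquad t\in I .
\end{equation}
By \eqref{lip}, $f$ is Lipschitz on bounded sets, and there is $c_1$ such that
\begin{equation}\label{quad}
2|(f(u),\eta)_V|\le c_1(1+\|u\|_V^2),\qquad u\in V .
\end{equation}

Fix $\epsilon=\delta/(8c_1)$. For a compact interval $I$, let $N(\omega,I)$ be
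the least number of consecutive closed intervals into which $I$ can be cut so
that $\max\omega-\min\omega\le\epsilon$ on each. This number is finite by uniform
continuity, and it does not increase when $I$ shrinks.

\begin{lem}\label{lem31}
There is $c_0$ such that, for every $\omega\in C(\R,\R)$, every solution $u$
driven by $\omega$ on $[s,t]$ satisfies
$$
\|u(t)\|_V\le e^{-\frac14\delta(t-s)}\|u(s)\|_V+c_0\,N(\omega,[s,t]).
$$
\end{lem}

\begin{proof}
It suffices to treat the case $N(\omega,[s,t])=1$ and apply it to the
subintervals in turn. Put $a(\tau)=\omega(\tau)-\omega(s)$ and $v=u-a\eta$. Then
$|a|\le\epsilon$ and $v'=f(u)$ on $[s,t]$, and $v(s)=u(s)$. By \eqref{coer},
\eqref{cancel}, \eqref{fdef} and \eqref{quad},
\begin{align*}
\frac{d}{d\tau}\|v\|_V^2&=2(f(u),u)_V-2a\,(f(u),\eta)_V\\
&\le-\delta\|u\|_V^2+2\|g\|\,\|u\|_V+\tfrac18\delta\,(1+\|u\|_V^2)\\
&\le-\tfrac34\delta\|u\|_V^2+c\ \le\ -\tfrac12\delta\|v\|_V^2+c .
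\end{align*}
The last step uses $\|v\|_V^2\le\frac32\|u\|_V^2+3\epsilon^2\|\eta\|_V^2$.
Integration gives $\|v(t)\|_V^2\le e^{-\frac12\delta(t-s)}\|u(s)\|_V^2+c$. Now
take square roots and use $\|u(t)\|_V\le\|v(t)\|_V+\epsilon\|\eta\|_V$.
\end{proof}

Let $\Omega=\{\omega\in C(\R,\R):\omega(0)=0\}$ carry the compact-open topology,
its Borel $\sigma$-algebra $\mathcal F$, the Wiener measure $P$, and the shifts
$\theta_t\omega=\omega(t+\cdot)-\omega(t)$. For $v=u-\omega\eta$, equation
\eqref{ode} is the ordinary differential equation $v'=f(v+\omega(t)\eta)$ in $V$.
Since $f$ is Lipschitz on bounded sets, Picard's theorem gives a unique solution
with $u(0)=u_0$, which continues as long as it stays bounded. By Lemma
\ref{lem31} it exists for all $t\ge0$. We set
$$
\Phi(t,\omega,u_0)=u(t).
$$
By Gronwall's inequality, $\Phi$ is jointly continuous in $(t,\omega,u_0)$, and
hence measurable. Uniqueness gives \eqref{cocycle}. Thus $\Phi$ is a continuous
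random dynamical system on $V$.

This is the system studied in \cite{wan}. There the solution is written as
$u=\tilde v+y\eta$, where $y$ is an Ornstein-Uhlenbeck path, so that
$(y-\omega)'=-\alpha y$ for a constant $\alpha>0$, and $\tilde v$ solves
$\tilde v'=f(u)+\alpha y\eta$. These two equations together give \eqref{ode}.

We need only one fact about Wiener paths, namely that
\begin{equation}\label{Mdef}
M(\omega)=\sup_{0<\tau-s\le1}
\frac{|\omega(\tau)-\omega(s)|}{(1+|s|)\,(\tau-s)^{1/3}}
\end{equation}
is finite almost surely. To see this, let $H_k$ be the $\frac13$-H\"older
seminorm of $\omega$ on $[k,k+2]$. Kolmogorov's criterion
\cite[Theorem I.2.1]{rev} gives $EH_k^2=EH_0^2<\infty$. Hence
$M^2\le4\sum_{k\in\mathbb Z}(1+|k|)^{-2}H_k^2$ has finite expectation. Moreover,
$1+|s+t|\le(1+|s|)(1+|t|)$ implies
\begin{equation}\label{Mshift}
M(\theta_t\omega)\le(1+|t|)\,M(\omega),\qquad t\in\R .
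\end{equation}
So $\{M<\infty\}$ is an invariant set of full measure, and from now on we replace
$\Omega$ by this set.

Finally, as in \cite{wan}, let $\cD$ be the collection of all families $B$ of
subsets of $V$ such that, almost surely,
\begin{equation}\label{Dset}
\lim_{t\to\infty}e^{-\frac18\delta t}\sup_{u\in B(\theta_{-t}\omega)}\|u\|_V=0 .
\end{equation}
This collection is inclusion-closed. It contains the tempered families, that is,
those for which \eqref{Dset} holds with every positive number in place of
$\frac18\delta$. For any $B$, the set of $\omega$ at which \eqref{Dset} holds is
$\theta$-invariant.

\section{Uniform estimates}

We prove two estimates under the hypotheses of Section 3. The first bounds a
single solution started in the remote past.

\begin{lem}\label{lem41}
There is $c_2$ such that, for all $\omega\in\Omega$, $t>0$ and $u_0\in V$,
$$
\|\Phi(t,\theta_{-t}\omega,u_0)\|_V
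\le e^{-\frac14\delta t}\|u_0\|_V+c_2\big(1+M(\omega)^3\big).
$$
\end{lem}

\begin{proof}
Let $I_k=[-k-1,-k]$ for $k=0,1,2,\dots$. If $I_k$ is cut into $n$ equal parts,
then by \eqref{Mdef} the oscillation of $\omega$ on each part is at most
$(k+2)M(\omega)n^{-1/3}$. Therefore
\begin{equation}\label{count}
N(\omega,I_k)\le1+\epsilon^{-3}(k+2)^3M(\omega)^3 .
\end{equation}
The function $u(\tau)=\Phi(\tau+t,\theta_{-t}\omega,u_0)$ is a solution driven by
$\omega$ on $[-t,0]$, with $u(-t)=u_0$. Applying Lemma \ref{lem31} on the
intervals $I_k\cap[-t,0]$ with $k<t$, from left to right, we obtain
$$
\|u(0)\|_V\le e^{-\frac14\delta t}\|u_0\|_V
+c_0\sum_{k=0}^\infty e^{-\frac14\delta k}N(\omega,I_k).
$$
By \eqref{count}, the series is at most $c\,(1+M(\omega)^3)$.
\end{proof}

The second estimate is the source of compactness. It says that, among infinitely
many solutions starting in a ball, some two are exponentially close at time $T$.

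\begin{lem}\label{lem42}
Let $\omega\in\Omega$ and $T,R>0$. If $u_{0,n}\in V$ and $\|u_{0,n}\|_V\le R$ for
all $n\ge1$, then
$$
\inf_{n\ne m}\|\Phi(T,\omega,u_{0,n})-\Phi(T,\omega,u_{0,m})\|_V
\le2Re^{-\frac12\delta T}.
$$
\end{lem}

\begin{proof}
Put $u_n(t)=\Phi(t,\omega,u_{0,n})$. By \eqref{ode} we have
$(u_n-u_m)'=f(u_n)-f(u_m)$. Hence, by \eqref{fdef} and \eqref{cancel},
\begin{align*}
\frac{d}{dt}\|u_n-u_m\|_V^2+2\nu\|\nabla(u_n-u_m)\|^2
&=2\big(\vecf(u_n)-\vecf(u_m),\nabla u_n-\nabla u_m\big)\\
&=-2(\vecf(u_n),\nabla u_m)-2(\vecf(u_m),\nabla u_n).
\end{align*}
Using \eqref{coer} and integrating, we get
\begin{equation}\label{diff}
\|u_n(T)-u_m(T)\|_V^2\le4R^2e^{-\delta T}-2J(u_n,u_m)-2J(u_m,u_n),
\end{equation}
where
$$
J(u,v)=\int_0^Te^{\delta(t-T)}\big(\vecf(u(t)),\nabla v(t)\big)\,dt .
$$

Let $U=(0,T)\times Q$. By Lemma \ref{lem31}, the sequence $u_n$ is bounded in
$C([0,T],V)$, and therefore so is $f(u_n)$. By \eqref{ode}, $u_n-\omega\eta$ is
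then bounded in $H^1(U)$. The open set $U$ is a countable union of balls, and
Rellich's theorem applies on each of them. Passing to a diagonal subsequence, we
may thus assume that, for some $u\in L^2(0,T;V)$,
$$
u_n\rightharpoonup u\ \text{ weakly in }L^2(0,T;V)
\qquad\text{and}\qquad u_n\to u\ \text{ a.e.\ in }U .
$$
The sequence $\vecf(u_n)$ is bounded in $L^2(U)$ by \eqref{lip}, and it tends to
$\vecf(u)$ almost everywhere. A bounded sequence in $L^2$ that converges almost
everywhere converges weakly to the same limit. So
$$
\vecf(u_n)\rightharpoonup\vecf(u)\qquad\text{and}\qquad
\nabla u_n\rightharpoonup\nabla u\qquad\text{weakly in }L^2(U).
$$
It follows that
\begin{align*}
\lim_{n\to\infty}\lim_{m\to\infty}J(u_n,u_m)&=\lim_{n\to\infty}J(u_n,u)=J(u,u),\\
\lim_{n\to\infty}\lim_{m\to\infty}J(u_m,u_n)&=\lim_{n\to\infty}J(u,u_n)=J(u,u).
\end{align*}
Since $u(t)\in V$ for almost every $t$, \eqref{cancel} gives $J(u,u)=0$. Thus the
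last two terms in \eqref{diff} are as small as we please if we choose first $n$
and then $m>n$ large. This proves the lemma.
\end{proof}

\section{Random attractors}

It remains to verify the hypotheses of Proposition \ref{att}. With $c_2$ as in
Lemma \ref{lem41}, define
\begin{equation}\label{Kdef}
\rho(\omega)=1+c_2\big(1+M(\omega)^3\big),\qquad
K(\omega)=\{u\in V:\|u\|_V\le\rho(\omega)\}.
\end{equation}
By \eqref{Mshift},
\begin{equation}\label{rho}
\rho(\theta_t\omega)\le(1+|t|)^3\rho(\omega),\qquad t\in\R .
\end{equation}

\begin{lem}\label{lem51}
The family $K$ of closed balls is measurable and tempered; in particular
$K\in\cD$. If $B$ satisfies \eqref{Dset} at $\omega$, then
$\Phi(t,\theta_{-t}\omega,B(\theta_{-t}\omega))\subseteq K(\omega)$ for all large
$t$. Thus $K$ is absorbing.
\end{lem}

\begin{proof}
The radius $\rho$ is measurable, and $K$ is tempered by \eqref{rho}. For large
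$t$, \eqref{Dset} gives $e^{-\frac14\delta t}\|u_0\|_V\le1$ for all
$u_0\in B(\theta_{-t}\omega)$. The inclusion now follows from Lemma \ref{lem41}.
\end{proof}

\begin{lem}\label{lem52}
The system $\Phi$ is $\cD$-pullback asymptotically compact in $V$.
\end{lem}

\begin{proof}
Let $B$ satisfy \eqref{Dset} at $\omega$, let $t_n\to\infty$, and let
$x_n\in B(\theta_{-t_n}\omega)$. Suppose that
$a_n=\Phi(t_n,\theta_{-t_n}\omega,x_n)$ has no convergent subsequence. Since $V$
is complete, the set $\{a_n\}$ is not totally bounded. After passing to a
subsequence, there is therefore $\sigma>0$ such that
\begin{equation}\label{sep}
\|a_n-a_m\|_V\ge\sigma\qquad\text{for all }n\ne m .
\end{equation}
By \eqref{rho} we can fix $T>0$ with
$2\rho(\theta_{-T}\omega)e^{-\frac12\delta T}<\sigma$. When $t_n\ge T$,
\eqref{cocycle} gives
$$
a_n=\Phi(T,\theta_{-T}\omega,b_n),\qquad\text{where}\quad
b_n=\Phi(t_n-T,\theta_{-t_n}\omega,x_n).
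$$
Since \eqref{Dset} also holds at $\theta_{-T}\omega$, Lemma \ref{lem51} shows
that $b_n\in K(\theta_{-T}\omega)$ for all large $n$. Apply Lemma \ref{lem42} to
these $b_n$, with the path $\theta_{-T}\omega$ and $R=\rho(\theta_{-T}\omega)$.
It gives $n\ne m$ with $\|a_n-a_m\|_V<\sigma$, which contradicts \eqref{sep}.
\end{proof}

The theorem of \cite{wan} follows.

\begin{thm}\label{thm}
Let $g\in L^2(Q)$ and $h\in H^1_0(Q)$, let $\vecf$ satisfy \eqref{fcond}, and let
$\cD$ be defined by \eqref{Dset}. The random dynamical system $\Phi$ generated by
\eqref{intro1} and \eqref{bc} possesses a unique $\cD$-random attractor $\cA$ in
$H^1_0(Q)$. Moreover, $\cA$ is tempered.
\end{thm}

\begin{proof}
Existence and uniqueness follow from Proposition \ref{att} and Lemmas \ref{lem51}
and \ref{lem52}. Since $\cA$ belongs to $\cD$ and is invariant, for a.e.\
$\omega$ and large $t$ we have
$\cA(\omega)=\Phi(t,\theta_{-t}\omega,\cA(\theta_{-t}\omega))\subseteq
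K(\omega)$. Hence $\cA$ is tempered.
\end{proof}

\begin{rem}
The shape of $Q$ entered only through the Poincar\'e inequality, and $g$ and $h$
entered only as bounded linear functionals on $V$. The same proof therefore gives
Theorem \ref{thm} for every open set $Q\subset\R^3$ on which the Poincar\'e
inequality holds, and for all $g,h\in H^{-1}(Q)$.
\end{rem}

\end{document}
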